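\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Open problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}

\begin{document}
\title{Proper permutation classes have subquadratic superpatterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A shortest permutation containing all permutations of length $n$ has length $\Theta(n^2)$. Much shorter ones are known for a few special classes, such as the $321$-avoiding permutations. We show that a polynomial saving is always possible. For every pattern $\sigma$ there is a $\delta>0$ such that all $\sigma$-avoiding permutations of length $n$ are contained in one permutation of length $O(n^{2-\delta})$. It follows that permutation graphs form a minimal hereditary class without a universal permutation graph of subquadratic order.
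\end{abstract}

\section{Introduction}

A permutation $\pi$ {\it contains} a permutation $\sigma$ if some subsequence of $\pi$ is ordered in the same way as $\sigma$, and {\it avoids} $\sigma$ otherwise. A {\it permutation class} is a set of permutations closed downwards under containment. It is {\it proper} if it omits at least one permutation. An {\it $n$-superpattern} for a class is a permutation, not necessarily in the class, that contains all its members of length $n$.

For the class of all permutations, the shortest $n$-superpatterns have length $\Theta(n^2)$ \cite{Arratia}; see \cite{CKS,EV,Miller} for work on the constant. Superpatterns for proper classes have received much attention because they yield universal point sets for graph drawing. For instance:
\begin{itemize}
\item $213$-avoiding permutations have superpatterns of length $n^2/4+O(n)$, and each of their proper subclasses has superpatterns of length $n\log^{O(1)}n$ \cite{BCDE};
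\item $321$-avoiding permutations have superpatterns of length $O(n^{3/2})$ \cite{BDE};
\item the shortest superpatterns for layered permutations have length $\Theta(n\log n)$ \cite{AEPV}.
\end{itemize}
Each of these constructions depends on a detailed description of the class.

Does every proper class have superpatterns of length $o(n^2)$? This question goes back to the work of Bannister, Cheng, Devanny and Eppstein \cite{BCDE,BDE}. To our knowledge, nothing better than the quadratic bound was known for a general proper class. We answer the question positively, with a bound $O(n^{2-\delta})$, where $\delta>0$ depends on the class.

Our result contrasts with a lower bound of Alecu, Lozin and Malyshev \cite{ALM}. They proved that a bipartite permutation graph containing all $n$-vertex bipartite permutation graphs has $n^{2-o(1)}$ vertices. In particular, our theorem would fail if the superpattern had to belong to the class. They take a rigid structure with two inflated sets of vertices and a free distance parameter, and count over the values of this parameter: different values need different places in the host. In their argument the distance is chosen by the graph being embedded, so the host must provide for all values. In ours, the {\it embedding} chooses a distance. By inflating one set of points and deflating another, we translate a neighbourhood between them rigidly, by a distance of our choice. Different distances again use different places, and hence a small hole in the host blocks few of them.

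We therefore cut small holes in a grid at many scales, until most of the grid can be discarded, and steer the permutation around the holes. If a translation by $D$ is spread over $m$ points, its cost is only of order $D^2/m$. This principle is familiar from the Mermin--Wagner argument in statistical physics \cite{MW}. The remaining collisions are paid for by an exponential potential. The only property of proper classes that we need is the theorem of Marcus and Tardos \cite{MT}.

Section~\ref{sec:cells} finds the sets to be inflated and deflated, and Section~\ref{sec:host} defines the host. The translations are analysed in Section~\ref{sec:shifts} and assembled into an embedding in Section~\ref{sec:rooms}. This saves a large constant factor. In Section~\ref{sec:main} we iterate the saving and deduce the main results.

We write $[M]=\{0,\ldots,M-1\}$ and measure distances in the plane in the maximum norm. A finite set $A\subset\Z^2$ {\it embeds} in $U\subseteq\Z^2$ if there are strictly increasing maps $f,g$, defined on the projections of $A$, such that $(f(x),g(y))\in U$ for all $(x,y)\in A$. We identify a permutation $\sigma$ with the set of points $(i,\sigma(i))$, and say that $A$ {\it avoids} $\sigma$ if $\sigma$ does not embed in $A$. Applying non-decreasing maps to the two coordinates preserves avoidance.

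\begin{theorem}{\rm\cite{MT}}\label{thm:MT}
For every permutation $\sigma$ there is a positive integer $c$ such that, for all $M$, every $\sigma$-avoiding subset of $[M]^2$ has at most $cM$ points.
\end{theorem}

We also use three standard probabilistic facts (see \cite{AS,BLM}).
\begin{itemize}
\item {\it Bernstein's inequality.} If $X$ is a sum of independent variables with values in $[0,b]$, then $\Pr(X-\Ex X\ge t)\le\exp\big(-t^2/(2b(\Ex X+t))\big)$.
\item {\it McDiarmid's inequality.} If $X$ is a function of $n$ independent variables, and changing one of them changes $X$ by at most $b$, then $\Pr(X-\Ex X\ge t)\le\exp(-2t^2/(nb^2))$.
\item {\it The local lemma.} Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.
\end{itemize}

\section{Pattern-avoiding sets and their cells}
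\label{sec:cells}

Fix $\sigma$, take $c$ from Theorem~\ref{thm:MT}, and put
$$
G=300c^2,\qquad c_1=2c+3,\qquad \beta=\frac1{500c_1G}.
$$
Let $\omega$ be an integer that is sufficiently large in terms of $\sigma$. Until Section~\ref{sec:main}, asymptotic notation refers to $\omega\to\infty$, and the implied constants depend on $\sigma$ only. Put
$$
\eta=\omega^{-50},\qquad k=\omega^{52},\qquad\text{so that } k\eta=\omega^2 .
$$
The construction has $k$ levels. Each level has a positive integer unit $\Delta$, which determines the lengths
\begin{align*}
D_1&=\omega\Delta,& m_1&=\omega^5\Delta,& D_2&=\omega^6\Delta,& m_2&=\omega^{15}\Delta,\\
\ell&=\omega^{16}\Delta,& P&=\omega^{17}\Delta,& \Lambda&=\omega^{33}\Delta,& T&=\omega^{51}\Delta.
\end{align*}
Note that $D_1^2/m_1=D_2^2/m_2=\Delta/\omega^3$ and $\Delta^2/(P\Lambda)=\eta$.

Let $A$ consist of a finite $\sigma$-avoiding set $A_0$, together with an increasing sequence of points above and to the right of $A_0$. The added points only serve to make $N=|A|$ divisible by our lengths. We order $A$ from left to right by $x$, breaking ties by $y$, and from bottom to top by $y$, breaking ties by $x$. The words left, right, below and above refer to these two orders.

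If $s$ divides $N$, we cut the first order into intervals of $s$ points, called {\it $s$-columns}, and the second into {\it $s$-rows}. An {\it $s$-cell} is the intersection of an $s$-column and an $s$-row. It is {\it heavy} if it has at least $\beta s$ points. Thus an $s$-row or an $s$-column contains at most $1/\beta$ heavy $s$-cells.

\begin{lemma}\label{lem:cells}
There are at most $c_1N/s$ non-empty $s$-cells.
\end{lemma}

\begin{proof}
Let $M=N/s$. The added points occupy at most $M$ cells, so consider $A_0$. Call a vertical line {\it split} if its points lie in more than one $s$-column. Put each split line in a group of its own, and put the remaining lines of each $s$-column in one group. This gives at most $2M$ groups of consecutive lines. Do the same with horizontal lines. By Theorem~\ref{thm:MT}, at most $2cM$ pairs consisting of a vertical and a horizontal group share a point of $A_0$.

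If both groups of such a pair are split lines, or neither is, their common points lie in one cell. If only the vertical group is split, the common points lie in one $s$-row and are consecutive from left to right. They occupy one cell, plus one for each column boundary that they cross, and each boundary is crossed for at most one pair. The remaining case is symmetric. Hence $A_0$ meets at most $2cM+2M$ cells.
\end{proof}

Let $C$ be a $\Delta$-cell inside an $\ell$-cell $E$. The points of $E$ outside the $\Delta$-row and the $\Delta$-column of $C$ fall into four {\it quadrants} of $C$: lower left, lower right, upper left and upper right.

\begin{definition}
The cell $C$ is {\it movable} if $C$ and $E$ are heavy and two opposite quadrants of $C$ have at least $m_2$ points each. A movable cell has {\it type $1$} if one of the other two quadrants has at least $m_1$ points, and {\it type $2$} otherwise.
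\end{definition}

\begin{lemma}\label{lem:movable}
If $\ell$ divides $N$, then all but at most $(2c_1\beta+o(1))N$ points lie in movable cells.
\end{lemma}

\begin{proof}
Discard the points whose $\Delta$-cell or $\ell$-cell is not heavy. By Lemma~\ref{lem:cells}, there are at most $2c_1\beta N$ of them. Discard also the $3m_2$ leftmost, rightmost, lowest and highest points of each heavy $\ell$-cell. These number at most $12m_2N/(\beta\ell)=o(N)$.

Let $C$ be the $\Delta$-cell of a remaining point. Any two adjacent quadrants of $C$ together have at least $3m_2-2\Delta\ge2m_2$ points. So the quadrants with at least $m_2$ points form a vertex cover of the $4$-cycle of quadrants, and include two opposite ones.
\end{proof}

\section{Obstacles and the host set}
\label{sec:host}

We would like the holes to look random to $A$, although the host is fixed before $A$ is given. The next lemma achieves this at the price of a small stretch.

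\begin{lemma}\label{lem:word}
Let $\Sigma$ be a finite alphabet, $t$ a positive integer and $0<\varepsilon\le1$. There is a periodic word $a:\Z\to\Sigma$, with some period $Q$, having the following property. Choose $z\in[Q]$ and $\alpha\in[0,\varepsilon]$ uniformly and independently, and put
$$\psi(i)=z+i+\lfloor\alpha i\rfloor.$$
Then, for every set $K$ of at most $t$ integers, $(a(\psi(i)))_{i\in K}$ is within total variation distance $\varepsilon$ of the uniform distribution on $\Sigma^K$.
\end{lemma}

\begin{proof}
Let $Q$ be large, and choose the $Q$ letters of a period independently and uniformly. Fix $t$ distinct residues modulo $Q$ and a word of length $t$. The proportion of the $Q$ translates of these residues that show this word has mean $|\Sigma|^{-t}$, and it changes by at most $t/Q$ when one letter changes. By McDiarmid's inequality, it deviates from its mean by more than $\varepsilon|\Sigma|^{-t}/2$ with probability exponentially small in $Q$. There are at most $Q^t|\Sigma|^t$ choices of the residues and the word. Hence we can fix $a$ so that a random translate of any $t$ distinct residues shows a word within distance $\varepsilon/2$ of uniform.

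It remains to check that the numbers $\psi(i)$, $i\in K$, are distinct modulo $Q$ with probability at least $1-\varepsilon/2$; this event depends only on $\alpha$. For $h=i'-i>0$, the difference $\psi(i')-\psi(i)$ is positive and within $1$ of $(1+\alpha)h$. If $h<Q/4$, it is less than $Q$. Otherwise $(1+\alpha)h$ is uniform on an interval of length at least $\varepsilon Q/4$, and is within $1$ of a multiple of $Q$ with probability at most $2/Q+16/(\varepsilon Q)$. A union bound over the pairs in $K$ finishes the proof.
\end{proof}

Given a unit $\Delta$, cut the plane into {\it slabs} $\mathbb R\times[i\Lambda,(i+1)\Lambda)$. Let $\Sigma$ be the set of pairs $(x,y)$ of multiples of $\Delta$ with $0\le x<P$ and $P\le y<\Lambda-P$. Then $|\Sigma|=(1-o(1))/\eta$. A letter $(x,y)$ determines in slab $i$ the {\it obstacle}
$$
\big([x,x+\Delta)+P\Z\big)\times[i\Lambda+y,\ i\Lambda+y+\Delta).
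$$
This is a row of squares with period $P$. It has density $\eta$ in its slab, and is at distance at least $P$ from the boundary of the slab.

We choose the levels from the finest to the coarsest. Let $R_{k+1}=G$. For $j=k,k-1,\ldots,1$ proceed as follows, where all unindexed quantities belong to level $j$.
\begin{enumerate}
\item Let $\Delta=\Delta_j$ be a multiple of $\omega R_{j+1}$ and, if $j<k$, of $Q_{j+1}\Lambda_{j+1}$.
\item Apply Lemma~\ref{lem:word} with $t=T$ and $\varepsilon=T^{-4}$, obtaining a word $a$ of period $Q=Q_j$. Let $O_j$ be the union, over all $i$, of the obstacles determined by $a(i)$ in slab $i$.
\item Let $L$ be a multiple of $T$ with $L\ge2k(Q+1)\Lambda$.
\item Let $R=R_j$ be a multiple of $L$ so large that
\begin{equation}\label{eq:R}
e(RL+1)\exp\Big(-\frac{R}{2k^2L^2T^4}\Big)\le1.
\end{equation}
\end{enumerate}
None of these choices depends on $A$.

\begin{definition}
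The {\it host set} $U$ consists of the points of $\Z^2$ that lie in fewer than $\omega^2/2$ of the sets $O_1,\ldots,O_k$, together with the points having a coordinate divisible by $G$.
\end{definition}

\begin{lemma}\label{lem:density}
The set $U$ has period $\Pi=Q_1\Lambda_1$ in both directions, and $|U\cap[\Pi]^2|\le3\Pi^2/G$.
\end{lemma}

\begin{proof}
Periodicity follows from the divisibility conditions. The sets $O_1,\ldots,O_j$ are unions of squares of the grid with side $\Delta_j$, and $O_{j+1}$ has density exactly $\eta$ in each of these squares. So the number of sets $O_j$ containing a uniformly random point of $[\Pi]^2$ is binomial with mean $k\eta=\omega^2$. By Chebyshev's inequality, it is less than $\omega^2/2$ with probability at most $4/\omega^2\le1/G$. The multiples of $G$ add at most $2/G$.
\end{proof}

\section{Rigid shifts and random obstacles}
\label{sec:shifts}

In this section we work at one level, with truly random obstacles. We assume that $L$ divides $N$ and that the following data are given.
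\begin{itemize}
\item Each point has a {\it width} between $2$ and $O(1)$, and occupies an interval of this length on the $x$-axis. The intervals are disjoint and in the correct order, with no gaps inside an $\ell$-column.
\item Each point has a {\it height} between $2$ and $5$. Each $L$-row has its own copy of the plane, in which its points occupy intervals of these lengths on the $y$-axis, in the correct order, starting at $0$ and without gaps.
\item Each point has a {\it deficit} $d\in[0,2)$, and the deficit is constant on every $\ell$-cell.
\end{itemize}
The {\it position} of a point is the lower left corner of its rectangle. Within one copy of the plane, the distance between two positions in either coordinate is at least the difference of the corresponding ranks. A $\Delta$-cell has diameter $O(\Delta)$, and an $\ell$-column has width $O(\ell)=o(P)$.

Let $C\subseteq E$ be a movable cell of type $i$ with deficit $d<1$, and write $m=m_i$, $D=D_i$. We select one lower and one upper quadrant of $C$, each with at least $m$ points. For type $2$ these are the two large opposite quadrants. For type $1$ there are three quadrants with at least $m_1$ points, and we select two that are both on the left or both on the right.

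From the selected quadrants delete all points whose $\Delta$-row or $\Delta$-column is at most $m/(10\Delta)$ steps from that of $C$. Let $S$ and $S'$ be what remains of the lower and the upper quadrant, respectively. Both are unions of $\Delta$-cells and have at least $m/2$ points.

\begin{definition}
For $\varphi\in[0,D]$, let $u=\varphi/|S|$ on $S$, $u=-\varphi/|S'|$ on $S'$, and $u=0$ elsewhere. The {\it shift of $C$ by $\varphi$} adds $u(p)$ to the height of each point $p$, subtracts $2Gd\,u(p)$ from its width, and repacks the $\ell$-row and the $\ell$-column of $E$.
\end{definition}

We have $|u|=o(1)$, $\sum_pu(p)=0$ and
\begin{equation}\label{eq:cost}
\sum_pu(p)^2\le4D^2/m=4\Delta/\omega^3.
\end{equation}
Only points in the $\ell$-row of $E$ move vertically, by at most $D$. Only points in the $\ell$-column of $E$ move horizontally, by at most $2GD$.

The shift is rigid around $C$. A point whose vertical rank is within $m/20$ of that of a point of $C$ lies above $S$ and below $S'$, so it rises by exactly $\varphi$. If its horizontal rank is within $m/20$ as well, it is translated by $\varphi v$, where
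$$
v=\begin{cases}
(0,1)&\text{for type }1,\\
(-2Gd,1)&\text{for type $2$, with $S$ on the left},\\
(2Gd,1)&\text{for type $2$, with $S$ on the right}.
\end{cases}
$$
We refer to these three cases as the {\it kinds} of movable cells. For type $2$, the direction $v$ is either vertical or runs through the two small quadrants.

\begin{lemma}\label{lem:line}
A vertical line passes within $3\Delta$ of points of only $O(1)$ heavy $\Delta$-cells. For a fixed $\ell$-cell $E$ and a fixed kind of type $2$, a line in the corresponding direction $v$ passes within $3\Delta$ of points of only $O(\omega^5)$ cells of this kind in $E$.
\end{lemma}

\begin{proof}
The points within $3\Delta$ of a vertical line lie in $O(1)$ $\Delta$-columns, which proves the first statement. For the second, fix one cell $C_0$ of the given kind close to the line. Only $O(1)$ heavy cells have their $\Delta$-row or $\Delta$-column at most $7$ steps from that of $C_0$. The points of any other cell differ from those of $C_0$ by more than $6\Delta$ in both coordinates. If that cell is also close to the line, these differences have the signs of $v$ or of $-v$, so the cell lies in a small quadrant of $C_0$. The two small quadrants contain fewer than $2m_1/(\beta\Delta)=O(\omega^5)$ heavy cells.
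\end{proof}

Now give every slab, in every copy of the plane, an independent uniformly random letter of $\Sigma$, and hence an obstacle. A point is {\it near} an obstacle in its copy of the plane if its position is within distance $\Delta$ of it. Each slab looks for a movable cell with deficit less than $1$ that has a point near its obstacle. If there is one, the slab {\it chooses} the first such cell in some fixed order, together with an independent uniform $\varphi\in[0,D]$. All the chosen shifts are then performed simultaneously.

Obstacles of different slabs are at least $2P$ apart. Hence an $\ell$-row contains at most one chosen cell, and an $\ell$-column contains at most $1/\beta$. In particular, the width and height of a point are changed by at most one shift, and the point moves by at most $2GD_2/\beta$ in total.

\begin{definition}
The {\it slab of} a point $q$ is the one containing its position before the shifts. The point $q$ is {\it hit} if it would be near the obstacle of its slab after only the shift chosen by this slab (if any) was performed. It is {\it disturbed} if it starts within $3GD_2/\beta$ of this obstacle and its $\ell$-column contains a cell chosen by another slab. It is {\it marked} if it is hit or disturbed.
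\end{definition}

Suppose $q$ is near an obstacle after all the shifts. Then it started within $3GD_2/\beta=o(P)$ of it. So the obstacle belongs to the slab of $q$, and no other slab chooses a cell in the $\ell$-row of $q$. It follows that $q$ is marked.

Put $r(q)=\eta/10$ if $q$ lies in a movable cell, and $r(q)=20\eta$ otherwise.

\begin{lemma}\label{lem:hit}
A point $q$ with deficit less than $1$ is hit with probability at most $r(q)$, and is disturbed with probability $O(\omega^{-22}\eta)$.
\end{lemma}

\begin{proof}
If $q$ is hit and its slab chooses no cell, then $q$ was near the obstacle from the start. This is impossible if the cell of $q$ is movable. Otherwise it happens for at most $16$ letters, so with probability at most $(16+o(1))\eta$. For the first claim it therefore suffices to show that the slab chooses a cell and $q$ is hit with probability $O(\eta/\omega)$.

Suppose this happens. Let $C\subseteq E$ be the chosen cell, and let $p\in C$ be a point that starts near the obstacle. The vertical ranks of $p$ and $q$ differ by at most $D+3\Delta<m/20$. Thus $q$ lies in the $\ell$-row of $E$ and rises by exactly $\varphi$. There are $O(1)$ possibilities for $E$ and for the kind of $C$, and we fix one of them.

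If $q$ is outside the $\ell$-column of $E$, it moves by $\varphi v'$, where $v'=(0,1)$. If it is inside, then it ends near the same square of the obstacle as $p$ started, because the column has width $o(P)$. The horizontal ranks of $p$ and $q$ then differ by at most $2GD+3\Delta<m/20$, so $q$ moves by $\varphi v'$ with $v'=v$.

In both cases, $p$ is within $3\Delta$ of a horizontal translate, by a multiple of $P$, of the segment $q+[0,D]v'$. Only one such translate can come this close to $E$. By Lemma~\ref{lem:line}, there are $O(1)$ possibilities for $C$ if the type is $1$, and $O(\omega^5)$ if it is $2$. For a given $C$, some point of $C$ is near the obstacle with probability $O(\eta)$. Given the obstacle, $q$ ends near it with probability at most $3\Delta/D$ over the choice of $\varphi$. The total is
$$
O(\eta\Delta/D_1)+O(\omega^5\eta\Delta/D_2)=O(\eta/\omega).
$$

For the second claim, $q$ starts within $3GD_2/\beta$ of the obstacle of its slab with probability $O(\omega^{12}\eta)$. Its $\ell$-column contains $O(\omega^{16})$ heavy $\Delta$-cells, and each is chosen by another slab with probability $O(\eta)$. The slabs are independent, so $q$ is disturbed with probability $O(\omega^{28}\eta^2)=O(\omega^{-22}\eta)$.
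\end{proof}

\section{Rooms and the embedding}
\label{sec:rooms}

Assume now that $R_1$ divides $N$. We place $A$ in the host one level at a time, starting with the coarsest. Some points will lose too much height or be marked too often. We arrange that each of them collects enough width to reach a vertical line lying entirely in $U$.

Each point carries a deficit $d$ and a {\it potential} $\Phi$. It is {\it safe} if $d\ge1$ or $\Phi\ge G$. At the start of level $j$, where $1\le j\le k+1$, its {\it width demand} and {\it height demand} are, respectively,
$$
2+Gd^2+\Phi+2\tau_j\qquad\text{and}\qquad4-d+\tau_j,\qquad\text{where }\tau_j=\frac{k+1-j}{k}.
$$
A {\it system of rooms} for level $j$ assigns to each $R_j$-column a half-open interval whose length is the total width demand of its points. These intervals must be disjoint and in the correct order. It does the same for $R_j$-rows, using height demands.

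Let $\lambda=5\omega^{-2}\ln G$. After the shifts of a level, we replace $d$ by $\max(0,d-u)$. For a point that was not safe at the start of the level, we also replace $\Phi$ by
\begin{equation}\label{eq:update}
\Phi\cdot\big(1+\lambda(\chi-r)\big),
\end{equation}
where $\chi=1$ if the point is marked and $\chi=0$ otherwise. The potential of a safe point does not change.

We will start with $d=0$ and $\Phi\in\{1,G\}$. The rules then maintain $0\le d<2$ and $0<\Phi\le2G$, and a safe point remains safe. Since $u$ is constant on $\Delta_j$-cells and $\ell_{j+1}$ divides $\Delta_j$, the deficit is constant on $\ell$-cells at every level, as required in Section~\ref{sec:shifts}.

\begin{lemma}\label{lem:step}
Let $j\le k$, and suppose a system of rooms for level $j$ is given. Then the shifts and marks of level $j$ can be chosen so that there is a system of rooms for level $j+1$ with the following properties.
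\begin{itemize}
\item The two new rooms of each point lie inside its two old rooms.
\item If a point is not marked, the product of its two new rooms is disjoint from $O_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $R=R_j$, $R'=R_{j+1}$ and $\gamma=T/k=\Delta/\omega$. Recall that $R'\le\gamma$. Give every point a width and a height equal to its demands minus $1/k$. Pack each $R$-column from the left end of its room, which leaves a free length $R/k$ on the right. Pack each $L$-row in its own copy of the plane. We are now in the setting of Section~\ref{sec:shifts}.

\medskip
{\it Step 1: the change in demand.} Define
$$
I(p)=Gu(p)^2+\lambda\Phi(p)\chi(p),\qquad J(p)=\frac1k+\lambda\Phi(p)r(p),
$$
where $\Phi$ is the old potential, and the terms with $\lambda$ are omitted if $p$ is safe. Let $w(p)$ be the width of $p$ after the shifts. Expanding $G(d-u)^2$, we see that the new width demand of $p$ is at most
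\begin{equation}\label{eq:width}
w(p)+I(p)-J(p).
\end{equation}
Its new height demand is at most its height after the shifts.

For a $T$-column $W$, let $I(W)$ and $J(W)$ be the sums over its points. We have $I(p)\le1$ for all $p$, and $J(W)=O(\gamma)$, because $\lambda\eta=O(1/k)$. Define the {\it overflow} of $W$ by
$$
F(W)=\begin{cases}0&\text{if }I(W)\le J(W),\\ P\,(1+4I(W)/\Delta)&\text{otherwise.}\end{cases}
$$
Then $F(W)\le T^2$. Moreover, $F(W)$ depends only on the letters and the values $\varphi$ of the slabs of the points of $W$. There are at most $T$ such slabs.

\medskip
{\it Step 2: with independent uniform letters, $\Ex F(W)\le\gamma/4$.} For a slab $i$, let $X_i$ be the sum of two quantities: the total of $\lambda\Phi(p)$ over the unsafe points of $W$ in this slab that are hit, and the total of $Gu(p)^2$ over $W$ due to the shift of this slab. Put $X=\sum_iX_i$, and let $Y$ be $\lambda G$ times the number of unsafe disturbed points of $W$. Then $I(W)\le X+Y$.

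The variables $X_i$ are independent. At most $3\Delta+1$ points of one slab are hit, so \eqref{eq:cost} gives $X_i=O(\lambda\Delta)=O(\gamma/\omega)$. The column $W$ has $O(T/\Delta)$ heavy $\Delta$-cells, each chosen with probability $O(\eta)$. By \eqref{eq:cost} and Lemma~\ref{lem:hit},
$$
\Ex X\le J(W)-\gamma+O(T\eta/\omega^3)\le J(W)-3\gamma/4,\qquad \Ex Y=O(\omega^{-22}\gamma).
$$

Let $V=\max(0,X-\Ex X-\gamma/2)+Y$. If $I(W)>J(W)$, then $V\ge\gamma/4$, and hence $I(W)\le V+O(\gamma)=O(V)$. So in all cases
$$F(W)=O(PV/\gamma)=O(\omega^{18}V).$$
By Bernstein's inequality, $\Pr(X-\Ex X\ge t)\le e^{-\Omega(\omega t/\gamma)}$ for $t\ge\gamma/2$. Integrating over $t$, we get $\Ex V\le\gamma e^{-\Omega(\omega)}+O(\omega^{-22}\gamma)$. Thus $\Ex F(W)=O(\omega^{-4}\gamma)\le\gamma/4$.

\medskip
{\it Step 3: reading the letters from the host.} Divide the room of each $R$-row among its $L$-rows according to their old height demands. For an $L$-row, let $i_0\Lambda$ be the first multiple of $\Lambda$ in its share. Draw a map $\psi$ as in Lemma~\ref{lem:word}, and give slab $i$ of this $L$-row the letter $a(i_0+\psi(i))$. Do this independently for all $L$-rows. By periodicity, the offset $i_0$ does not affect the distribution of the letters.

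The letters relevant to a $T$-column $W$ are now within total variation distance $T\varepsilon=T^{-3}$ of independent uniform ones. Therefore
$$\Ex F(W)\le\gamma/4+1/T\le\gamma/2.$$
So the total overflow of the $T$-columns in an $R$-column has expectation at most $R/(2k)$.

Regard the map $\psi$ of an $L$-row, together with the randomness used for its values $\varphi$, as one variable. The total overflow of an $R$-column depends on at most $R$ of these variables. Each of them affects it by at most $LT^2$, since an $L$-row meets at most $L$ columns. By McDiarmid's inequality, the total exceeds $R/k$ with probability at most $\exp(-R/(2k^2L^2T^4))$. This event shares variables with at most $RL$ others of the same form. By \eqref{eq:R} and the local lemma, there is an outcome in which every $R$-column has total overflow at most $R/k$. We fix this outcome.

\medskip
{\it Step 4: the new rooms of the rows.} Consider an $R'$-row whose lowest point lies, after the shifts, in slab $i$. Translate the interval occupied by this row into the host plane, by the multiple of $\Lambda$ that takes slab $i$ to slab $i_0+\psi(i)$. Since $\psi(i)-i$ is non-decreasing, the resulting intervals are disjoint and in order. An $L$-row uses an additional length of at most $(Q+1)\Lambda+5\varepsilon L\le L/k$, so it stays inside its share.

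\medskip
{\it Step 5: the new rooms of the columns.} Give the points the widths \eqref{eq:width}. We process each $R$-column from left to right, keeping an offset that is initially $0$.

If $I(W)\le J(W)$, pack the $T$-column $W$ starting from its old left end plus the offset. Its total width does not increase. Apart from the offset, each point moves by at most $J(W)\le\Delta/2$ from its position after the shifts.

Otherwise, cut $W$ greedily into runs of consecutive $R'$-columns, with the sum of $I$ over each run at most $\Delta/2$. One $R'$-column contributes at most $R'\le\Delta/4$, so there are at most $1+4I(W)/\Delta$ runs. Pack each run starting from the shifted position of its first point plus the offset, and then increase the offset by $P$. Again each point moves by at most $\Delta/2$ apart from the offset, and the increase prevents overlaps.

The final offset is at most the total overflow, so the $R$-column stays inside its room.

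\medskip
Each $R'$-row and $R'$-column now occupies an interval that is long enough for its new demand, and we shorten it to obtain the new room. These intervals have length $O(R')\le\Delta/4$. Hence the product of the new rooms of a point $p$ lies within distance $\Delta$ of the position of $p$ after the shifts, translated horizontally by a multiple of $P$ and vertically as in Step 4.

Suppose this product meets $O_j$. Obstacles are far from the boundaries of their slabs, so it meets the obstacle of the host slab $i_0+\psi(i)$ used for the $R'$-row of $p$. That slab has the same letter as slab $i$. Hence $p$ was near an obstacle after the shifts, and so it is marked.
\end{proof}

\begin{theorem}\label{thm:base}
Every finite $\sigma$-avoiding set $A_0\subset\Z^2$ embeds in $U\cap[6(|A_0|+R_1)]^2$.
\end{theorem}

\begin{proof}
Extend $A_0$ to a set $A$ as in Section~\ref{sec:cells}, with $N\le|A_0|+R_1$ divisible by $R_1$. Call a point {\it atypical} if its cell fails to be movable at more than $k/200$ levels. This depends only on $A$. By Lemma~\ref{lem:movable}, there are at most $200(2c_1\beta+o(1))N\le N/G$ atypical points.

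Start with $d=0$ for all points, $\Phi=G$ for the atypical ones and $\Phi=1$ for the others. The total width demand is at most $6N$, and the total height demand is $5N$. So there is a system of rooms for level $1$ inside $[0,6N)$. Apply Lemma~\ref{lem:step} for $j=1,\ldots,k$.

We claim that a point that is not safe at the end has been marked fewer than $\omega^2/2$ times. Such a point is not atypical, so the sum of its values $r$ over all levels is at most
$$k\eta/10+20\eta k/200=\omega^2/5.$$
The rule \eqref{eq:update} has been applied to it at every level. We have $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, and $(\chi-r)^2\le\chi+r$. Hence $\omega^2/2$ or more marks would give
$$
\ln\Phi\ge\lambda(1-\lambda)\frac{\omega^2}2-\lambda(1+\lambda)\frac{\omega^2}5\ge\frac{\lambda\omega^2}5=\ln G,
$$
making the point safe. This proves the claim. Since the rooms are nested, all integer points in the product of the final rooms of an unsafe point belong to $U$.

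It remains to choose integer coordinates, respecting equal coordinates in $A$. Assign each vertical line meeting $A$ to the $G$-column containing its first point. Call the line {\it special} if it contains a safe point or has a point outside this column. A $G$-column with $h$ safe points is assigned at most $G$ lines, at most $h+1$ of which are special. Its room has length at least $(h+2)G$. We go through these lines from left to right, sending a special line to the next available multiple of $G$ in the room, and any other line to the next available integer. The room is long enough for this.

Treat horizontal lines in the same way, calling one special if it has a point outside its $G$-row. This is possible because the room of a $G$-row has length at least $2G$.

The two resulting maps are strictly increasing. A point on a special line receives a coordinate divisible by $G$. Any other point is unsafe and is sent into the product of its own final rooms. In both cases its image lies in $U$.
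\end{proof}

\section{Superpatterns and minimal classes}
\label{sec:main}

The factor $6$ in Theorem~\ref{thm:base} is small compared with the saving in Lemma~\ref{lem:density}. This allows us to iterate the construction and obtain the main result.

\begin{theorem}\label{thm:main}
For every proper permutation class there is a $\delta>0$ such that the class has $n$-superpatterns of length $O(n^{2-\delta})$.
\end{theorem}

\begin{proof}
Let $\sigma$ be a permutation outside the class, and fix all the parameters above. Let $\mu(M)$ be the least size of a subset of $\Z^2$ in which every $\sigma$-avoiding subset of $[M]^2$ embeds. Put $B=U\cap[\Pi]^2$ and $\rho=\Pi/(7c)>2$. By Lemma~\ref{lem:density},
$$
|B|\le3\Pi^2/G=147c^2\rho^2/G\le\rho^2/2 .
$$

Let $A_0\subseteq[M]^2$ avoid $\sigma$, so that $|A_0|\le cM$. Embed it in $U$ by Theorem~\ref{thm:base}, and apply the map $x\mapsto\lfloor x/\Pi\rfloor$ to both coordinates of the image. The result is a $\sigma$-avoiding set $A_1\subseteq[M_1]^2$, where
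$$M_1=\lceil6(cM+R_1)/\Pi\rceil.$$
For all sufficiently large $M$ we have $M_1\le M/\rho$.

Suppose $A_1$ embeds in a set $H$. Then $A_0$ embeds in $\{\Pi h+b:h\in H,\ b\in B\}$. Indeed, in each coordinate of the image of $A_0$ we apply the embedding of $A_1$ to the quotient by $\Pi$ and keep the remainder. Therefore
$$
\mu(M)\le\frac{\rho^2}2\,\mu(M_1).
$$
Define $\delta\in(0,1)$ by $\rho^\delta=2$. Since $(\rho^2/2)(M/\rho)^{2-\delta}=M^{2-\delta}$, induction gives $\mu(M)=O(M^{2-\delta})$.

Finally, take a set attaining $\mu(n)$ and perturb it slightly, so that no two of its points share a coordinate. All strict inequalities between coordinates are preserved. The perturbed set defines a permutation of length $\mu(n)$ containing every $\sigma$-avoiding permutation of length $n$.
\end{proof}

Thus the class of all permutations is the only class that needs superpatterns of quadratic length. The result also has a graph-theoretic form. A graph is {\it $n$-universal} for a class if it contains all its $n$-vertex members as induced subgraphs. It was shown in \cite{ALM} that star forests are a minimal hereditary class without a universal bipartite permutation graph of linear order. We obtain a statement of the same kind at the quadratic threshold.

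\begin{theorem}
An $n$-universal graph for the class of permutation graphs has $\Omega(n^2)$ vertices. Every proper hereditary subclass has an $n$-universal permutation graph with $O(n^{2-\delta})$ vertices, for some $\delta>0$.
\end{theorem}

\begin{proof}
The lower bound is a standard count. There are $(e^{-2}+o(1))n!$ simple permutations of length $n$ \cite{AAK}, and the inversion graph of a simple permutation arises from at most four permutations \cite{Gallai}. So a universal graph on $N$ vertices satisfies $(eN/n)^n\ge\binom Nn=\Omega(n!)$, which gives $N=\Omega(n^2)$.

A proper hereditary subclass omits the inversion graph of some permutation $\sigma$. All its members are then inversion graphs of $\sigma$-avoiding permutations. The inversion graph of the superpattern from Theorem~\ref{thm:main} is therefore universal for the subclass.
\end{proof}

We have not tried to optimise $\delta$. The value given by the proof is very small, because the lengths grow rapidly from one level to the next. For classes with a known structure, special constructions such as those of \cite{BCDE,BDE} do far better. This leaves the following question.

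\begin{problem}
Let $\delta(t)$ be the supremum of all $\delta$ such that, for every $\sigma$ of length $t$, the $\sigma$-avoiding permutations have superpatterns of length $O(n^{2-\delta})$. Is $\delta(t)\ge2^{-O(t)}$?
\end{problem}

\end{document}
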